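\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\nil}{\mathbf{0}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\WT}{\mc{WT}}
\newcommand{\WCT}{\mc{WCT}}
\newcommand{\Fut}{\mc{F}}
\newcommand{\TV}{\mc{T}_V}
\newcommand{\pre}[1]{\precsim_{\rm #1}}
\newcommand{\eqv}[1]{\simeq_{\rm #1}}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\lq}{\preccurlyeq}

\begin{document}

\title{On the Axiomatizability of Concrete versus Weak Semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Finite axiomatizability is shown to transfer in both directions between a weak semantics for the process algebra BCCS and its restriction to $\tau$-free processes. This holds for all preorders and equivalences between impossible futures and trace semantics that meet two conditions on initial $\tau$'s. The existence of a finite basis transfers as well, under a proviso that only concerns singleton alphabets. This strengthens a theorem of Chen, Fokkink and van Glabbeek, which goes in one direction, requires the axioms to be safe, and does not yield soundness. Counterexamples show that neither condition, and neither bound on the semantics, can be dropped. The direction from weak to concrete extends to possible futures semantics. We also transfer finite bases to the coarsest weak version of a semantics, and apply the results to weak completed trace, readiness and possible futures semantics.
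\end{abstract}

\section{Introduction}

Most behavioral semantics for labeled transition systems come in two versions. The \emph{concrete} version compares processes without the hidden action $\tau$, and the \emph{weak} version abstracts from this action. Van Glabbeek classified the former in \cite{Gla01} and the latter in \cite{Gla93}. Their algebraic laws are usually studied in the process algebra BCCSP, which offers inaction, prefixing and choice, and in its extension BCCS with $\tau$. One asks whether there is a finite, sound, ground-complete axiomatization, and whether it can be chosen to be $\omega$-complete, in which case it is a finite \emph{basis}.

For the concrete spectrum these questions have been studied thoroughly; see \cite{Gro90,AFGI04,CFLN08}. Weak semantics have mostly been treated one at a time, as in \cite{VM01} for impossible futures and in \cite{AFGI14} for simulation semantics. Chen, Fokkink and van Glabbeek \cite[Sect.~3]{CFG15} found a general link. For semantics at least as coarse as impossible futures, they turn a ground-complete axiomatization $E$ of the concrete version into a ground-complete axiomatization $\mc{A}(E)$ of the weak version, and $\omega$-completeness is preserved.

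Their theorem has three limitations. First, $E$ must be \emph{safe}: no variable may occur in an axiom both initially and under a prefix. Second, $\mc{A}(E)$ may be unsound, so the theorem does not say that the weak version is finitely axiomatizable. They sketch a variant that avoids these two problems, but it loses $\omega$-completeness, relies on fresh actions, and assumes that the strong semantics is included in the weak one. Third, there is no way back from weak to concrete. Accordingly, their negative results come with separate proofs for the two versions.

In this paper we obtain the following results.
\begin{enumerate}
\item Consider a weak preorder or equivalence between impossible futures and trace semantics. Suppose that it ignores $\tau$ altogether, or else that it is \emph{rooted} (it preserves the presence of an initial $\tau$) and \emph{cancellative} ($ap\sq aq$ implies $\tau p\sq\tau q$). Then it is finitely axiomatizable \emph{if and only if} its concrete version is. The same holds for finite bases, under a proviso if there is only one action (Thm.~\ref{thm:main}). Both transformations are explicit and accept unsafe axioms. Within this range, the hypotheses hold whenever the method of \cite{CFG15} has a sound outcome.

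\item The direction from weak to concrete holds, for ground-complete axiomatizations, for every rooted precongruence that contains weak possible futures equivalence (Thm.~\ref{thm:down}).

\item The coarsest weak version of a semantics need not be rooted, and then $\mc{A}(E)$ can be unsound. We show that it still inherits a finite basis (Thm.~\ref{thm:max}). For equivalences over an infinite alphabet this holds up to possible futures semantics, where the $\tau$-laws underlying \cite{CFG15} fail.

\item We characterize and axiomatize the congruence closure of weak completed trace inclusion, which was left aside in \cite{CFG15}. We also obtain results for weak readiness and possible futures semantics (Sect.~\ref{sec:apps}).

\item Result (1) fails if rootedness, cancellativity, or either end of the range is omitted (Sect.~\ref{sec:sharp}).
\end{enumerate}

Result (2) lifts negative results from concrete to weak semantics. General techniques for lifting negative results to weak congruences were asked for in \cite{ACFIL}. In \cite{AACIL21} such a lifting was carried out for rooted weak bisimilarities over CCS, which lie outside the range considered here.

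We build on three ideas from \cite{CFG15}: eliminating non-initial $\tau$'s, replaying a concrete derivation with its initial actions renamed into $\tau$, and locating variables by substituting long traces. Reading a sum of $\tau$-prefixed terms as an internal choice is classical \cite{DH87}. The main new ingredients are a proof that a sound concrete inequation stays sound when its variables range over processes with $\tau$'s, and a decomposition of an arbitrary instance of a weak axiom into instances of finitely many concrete ones.

Sect.~\ref{sec:prelim} contains the definitions. Sect.~\ref{sec:link} proves the main theorem, and Sect.~\ref{sec:max} deals with coarsest weak versions. Sect.~\ref{sec:apps} gives the applications and Sect.~\ref{sec:sharp} the counterexamples. Sect.~\ref{sec:con} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Process algebras BCCS and BCCSP}

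Fix a nonempty countable alphabet $A$, with elements $a,b,c,d$, and let $\alpha$ range over $A\cup\{\tau\}$. BCCS terms are built from $\nil$ and variables $x,y,z$ by choice $t+u$ and prefixing $\alpha t$. BCCSP terms are those without $\tau$. The letters $p,q,r$ are reserved for closed terms. Terms are always taken modulo the axioms A1-4, which say that $+$ is commutative, associative and idempotent with unit $\nil$.

Thus a term $t$ is a finite sum of \emph{summands}, each a variable or of the form $\alpha t'$. In the first case the variable is \emph{initial} in $t$. In the second case $t\xrightarrow{\alpha}t'$, and $t'$ is a \emph{derivative} of $t$. A term without summands $\tau t'$ is \emph{stable}. We say that $t$ is \emph{part of} $u$ if $t+u=u$. For a BCCSP term $t$, the set $\TV(t)$ consists of all $\xi x$ such that $t$ can perform the sequence $\xi\in A^*$ and reach a term in which $x$ is initial.

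\subsection{Decorated trace semantics}

The sets $\WT(p)$ and $\WCT(p)$ of weak traces and weak completed traces consist of the sequences of visible labels along the paths from $p$, and along the paths from $p$ to $\nil$, respectively. A \emph{future} of $p$ is a pair $(\xi,\WT(p'))$, where $p'$ is reached from $p$ by a \emph{nonempty} path with visible labels $\xi$. The set $\Fut(p)$ of futures satisfies
\[
\Fut(p+q)=\Fut(p)\cup\Fut(q),\qquad
\Fut(\alpha p)=\{(\hat\alpha,\WT(p))\}\cup\{(\hat\alpha\xi,L)\mid(\xi,L)\in\Fut(p)\},
\]
where $\hat a=a$ and $\hat\tau$ is the empty sequence $\varepsilon$. We use the following precongruences.
\begin{itemize}
\item $p\pre{WPF}q$ if $\WT(p)=\WT(q)$ and $\Fut(p)\subseteq\Fut(q)$.
\item $p\pre{WIF}q$ if $\WT(p)=\WT(q)$ and for each $(\xi,L)\in\Fut(p)$ there is a $(\xi,L')\in\Fut(q)$ with $L'\subseteq L$.
\item $p\pre{WCT}q$ if $\WCT(p)\subseteq\WCT(q)$ and $q$ is unstable whenever $p$ is.
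\item $p\pre{WT}q$ if $\WT(p)\subseteq\WT(q)$.
\end{itemize}
Each is included in the next. The first is a weak version of the possible futures preorder \cite{RB81}. The second is the weak impossible futures preorder of \cite{VM01,CFG15}; its usual clause on initial $\tau$'s is captured by the use of nonempty paths. The kernel of $\pre{X}$ is written $\eqv{X}$. Note that $p\eqv{WPF}q$ iff $\Fut(p)=\Fut(q)$.

\begin{definition}
A \emph{weak semantics} is a precongruence $\sq$ on closed BCCS terms that contains $\eqv{WPF}$. Its kernel is written $\equiv$, and its restriction to BCCSP is written $\sq_c$. It lies \emph{between impossible futures and traces} if it is included in $\pre{WT}$ and
\begin{itemize}
\item it contains $\pre{WIF}$ (the \emph{preorder case}), or
\item it is symmetric and contains $\eqv{WIF}$ (the \emph{equivalence case}).
\end{itemize}
\emph{Between possible futures and traces} is defined likewise, with WPF for WIF. Furthermore, $\sq$ is
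\begin{itemize}
\item \emph{transparent} if $\tau p\equiv p$ for all $p$;
\item \emph{rooted} if $p\sq q$ with $p$ unstable implies that $q$ is unstable;
\item \emph{cancellative} if, for each $a\in A$, $ap\sq aq$ implies $\tau p\sq\tau q$.
\end{itemize}
\end{definition}

For open terms, $t\sq u$ refers to all closed BCCS substitutions, whereas $t\sq_c u$ refers only to closed BCCSP substitutions. Results about open terms use the proviso
\begin{equation}\tag{V}
|A|>1,\quad\text{or}\quad p\sq_c q\text{ implies }\WCT(p)\subseteq\WCT(q).
\end{equation}
Its purpose is the following lemma (cf.\ \cite[Sect.~6.3]{CFG15}).

\begin{lemma}\label{lem:var}
Let $\sq$ be included in $\pre{WT}$ and satisfy {\rm(V)}. If $t\sq_c u$, then $\TV(t)\subseteq\TV(u)$.
\end{lemma}

\begin{proof}
Let $\xi x\in\TV(t)$ and let $m$ exceed the depth of $u$. Pick $a,b\in A$, distinct if possible. Let $\rho$ map $x$ to $a^mb\nil$ and all other variables to $\nil$. Then $\xi a^mb$ is a trace of $\rho(u)$, and a completed one if $|A|=1$. By its length it has the form $\xi'\eta$, with $\xi'x\in\TV(u)$ and $\eta$ a nonempty trace of $\rho(x)$. Since $\eta$ ends in $b\neq a$ or is completed, $\eta=a^mb$. So $\xi'=\xi$.
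\end{proof}

\subsection{Axiomatization}

An axiomatization is a set of inequations $v\lq w$, and $v\approx w$ abbreviates two of them. For an equivalence we may close the set under symmetry, so equational axiomatizations are a special case. We have $E\vdash t\lq u$ iff there is a \emph{chain} from $t$ to $u$ in which each \emph{step} leads from $C[\sigma(v)]$ to $C[\sigma(w)]$, for a context $C$, a substitution $\sigma$ and an axiom $v\lq w$ of $E$. A chain between closed terms can be taken to consist of closed terms. Derivations for $\sq_c$ take place within BCCSP.

An axiomatization is \emph{sound} if its axioms are valid, and \emph{ground-complete} if it derives all valid closed inequations. It is a \emph{basis} if it is sound and derives all valid inequations; equivalently, if it is sound, ground-complete and $\omega$-complete. A relation is \emph{finitely axiomatizable} if it has a finite, sound, ground-complete axiomatization, and \emph{finitely based} if it has a finite basis.

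If $A$ is infinite, actions in axioms are read as variables, as in \cite{CFG15}. So then a \emph{finite} axiomatization consists of the images of finitely many axioms under all renamings $A\to A$. Our constructions commute with renamings, and from such an axiomatization they produce axioms of bounded size in finitely many variables. Hence they preserve finiteness in this sense too.

For an axiomatization $E$, let $E^+$ extend $E$ with $a(v+z)\lq a(w+z)$, for all $a\in A$ and $v\lq w$ in $E$, where $z$ is fresh.

\subsection{Elimination of hidden actions}

We need the following $\tau$-laws.
\[
\begin{array}{lrcl@{\qquad\qquad}lrcl}
{\rm WIF1}&\alpha(\tau x+\tau y)&\approx&\alpha x+\alpha y & {\rm T}&\tau x&\approx&\tau x+x\\
{\rm WIF2}&\tau x+y&\approx&\tau x+\tau(x+y) & {\rm N}&\alpha(\tau x+y)&\approx&\alpha x+\alpha(x+y)\\
{\rm W1}&x&\lq&\tau x
\end{array}
\]
WIF1-2 are sound modulo $\eqv{WIF}$, and W1 modulo $\pre{WIF}$ \cite{CFG15}. The laws T and N are sound modulo $\eqv{WPF}$, by the equations for $\Fut$. Moreover, T is an instance of WIF2, and N follows by WIF2 and then WIF1. By N and WIF2,
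\begin{equation}\label{eq:unstable}
\text{WIF1-2}\vdash\tau t\approx t\qquad\text{for unstable }t.
\end{equation}

An \emph{$a$-term} is a BCCSP term $M=\sum_{i\in I}at_i$ with $I\neq\emptyset$. We put $\partial M=\sum_{i\in I}\tau t_i$. Induction on $|I|$, for all $\alpha$ simultaneously, shows that WIF1 derives $\alpha\,\partial M\approx\sum_{i\in I}\alpha t_i$. That is,
\begin{equation}\label{eq:partial}
\text{WIF1}\vdash a\,\partial M\approx M\qquad\text{and}\qquad\text{WIF1}\vdash\tau\,\partial M\approx\partial M.
\end{equation}

To each BCCS term $t$ we assign a BCCSP term $t^\circ$ and a finite set $D(t)$ of BCCSP terms:
\[
\begin{array}{l@{\qquad\qquad}l}
\nil^\circ=\nil,\quad x^\circ=x & D(\nil)=D(x)=\emptyset\\
(t+u)^\circ=t^\circ+u^\circ & D(t+u)=D(t)\cup D(u)\\
(\tau t)^\circ=t^\circ & D(\tau t)=\{t^\circ\}\cup D(t)\\
(at)^\circ=a\,t^\circ+\sum_{s\in D(t)}as & D(at)=\emptyset
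\end{array}
\]
Immediate inductions show that each $s\in D(t)$ is part of $t^\circ$, that $D(t)=\emptyset$ iff $t$ is stable, that $t^\circ=t$ for BCCSP terms $t$, and that both operations commute with BCCSP substitutions. The next lemma is an explicit form of the $\tau$-elimination in \cite{CFG15}, from weaker laws.

\begin{lemma}\label{lem:nf}
${\rm T}+{\rm N}\vdash t\approx t^\circ+\sum_{s\in D(t)}\tau s$. Hence $\WT(p^\circ)=\WT(p)$, and $\Fut(p^\circ)$ consists of the $(\xi,L)\in\Fut(p)$ with $\xi\neq\varepsilon$.
\end{lemma}

\begin{proof}
We use structural induction; only prefixes need attention. Assume the claim for $t$. Each $s\in D(t)$ is part of $t^\circ$, so repeated use of N gives $\alpha t\approx\alpha t^\circ+\sum_{s\in D(t)}\alpha s$. For $\alpha\in A$ this is the claim for $\alpha t$. For $\alpha=\tau$ we add $t^\circ$ by T. The second statement follows by soundness, as $\Fut(s)\subseteq\Fut(p^\circ)$ for $s\in D(p)$.
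\end{proof}

\section{Axiomatizability: From Concrete to Weak Semantics and Back}\label{sec:link}

\begin{thm}\label{thm:main}
Let $\sq$ be a weak semantics between impossible futures and traces that is either transparent, or rooted and cancellative.
\begin{enumerate}
\item $\sq$ is finitely axiomatizable iff $\sq_c$ is finitely axiomatizable.
\item If $\sq$ is transparent or satisfies {\rm(V)}, then $\sq$ is finitely based iff $\sq_c$ is finitely based.
\end{enumerate}
\end{thm}

We first compare the two notions of validity for open terms, and then present the two transformations. The theorem is proved at the end of this section.

\subsection{Preservation of soundness}

\begin{thm}\label{thm:sound}
Let $\sq$ lie between possible futures and traces and satisfy {\rm(V)}. For BCCSP terms $t$ and $u$, we have $t\sq_c u$ iff $t\sq u$.
\end{thm}

The idea is that hidden actions inside the substituted terms only contribute extra futures, at the positions of the variables. These futures can be moved from $t$ to $u$ once both terms are present, for which the concrete inequation is applied twice.

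\begin{proof}
The ``if'' part is trivial. Let $t\sq_c u$, let $\sigma$ be a closed BCCS substitution, and put $\sigma^\circ(x)=\sigma(x)^\circ$. For a BCCSP term $s$, let
\[
X(s)=\{(\xi,L)\mid\xi x\in\TV(s)\text{ and }(\varepsilon,L)\in\Fut(\sigma(x))\text{ for some }x\}.
\]
Induction on $s$, with Lem.~\ref{lem:nf} for variables, shows that
\[
\WT(\sigma(s))=\WT(\sigma^\circ(s))\qquad\text{and}\qquad\Fut(\sigma(s))=\Fut(\sigma^\circ(s))\cup X(s).
\]
By Lem.~\ref{lem:var}, $X(t)\subseteq X(u)$. For $p=\sigma^\circ(t)$ and $q=\sigma^\circ(u)$ we have $p\sq q$, and so
\[
\sigma(t)~\eqv{WPF}~\sigma(t)+p~\sq~\sigma(t)+q~\pre{WPF}~p+\sigma(u)~\sq~q+\sigma(u)~\eqv{WPF}~\sigma(u).
\]
In the equivalence case $X(t)=X(u)$, so the middle relation is $\eqv{WPF}$. In both cases $\sigma(t)\sq\sigma(u)$.
\end{proof}

\begin{rem}
Proviso (V) is needed here. Let $A=\{a\}$, and identify terms with the same weak traces if both are stable or both unstable. Then $ax\approx ax+x$ is valid over BCCSP, but fails for $x=\tau\nil$.
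\end{rem}

\subsection{Generating an axiomatization for the weak semantics}

In this subsection $\sq$ is rooted and lies between impossible futures and traces, and $E$ is sound and ground-complete for $\sq_c$.

The trouble with an unsafe axiom is that renaming initial actions into $\tau$ changes the value of a variable at some of its occurrences only. We shall see that only $a$-terms matter. By (\ref{eq:partial}), a variable $x$ that stands for an $a$-term $M$ can be replaced by $ax$, where $x$ now stands for $\partial M$. Then the action to be renamed is visible in the axiom.

\begin{definition}\label{def:up}
Let $v\lq w$ be in $E$, let $z$ be fresh, and let $a\in A$. The \emph{split} variables are the initial variables of $v+w+z$ if (V) holds, and all its variables otherwise. An \emph{$a$-splitting} is a substitution $\theta$ that maps each split variable $x$ to $\nil$ or $ax$ and fixes the other variables. The axiomatization $\mc{B}(E)$ consists of the following, for all such $v\lq w$, $a$ and $\theta$:
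\begin{enumerate}
\item $v\lq w$ if (V) holds, and $\theta(v)\lq\theta(w)$ otherwise.
\item $\partial\theta(v+z)\lq\partial\theta(w+z)$, provided that $\theta(v+z)$ and $\theta(w+z)$ are $a$-terms.
\item WIF1-2, and in the preorder case also W1.
\end{enumerate}
\end{definition}

\begin{thm}\label{thm:up}
$\mc{B}(E)$ is ground-complete for $\sq$, and it is sound iff $\sq$ is cancellative. If {\rm(V)} holds and $E$ is a basis, then $\mc{B}(E)$ derives every valid inequation.
\end{thm}

We prepare the proof with two auxiliary results.

\begin{lemma}\label{lem:step}
Consider an $E$-step between BCCSP terms, from $M$ to $M'$. If {\rm(V)} fails, assume that these terms are closed. Then $\mc{B}(E)\vdash M\lq M'$. If $M$ and $M'$ are $a$-terms, then also $\mc{B}(E)\vdash\partial M\lq\partial M'$.
\end{lemma}

\begin{proof}
Suppose that $\sigma$ maps each split variable of an axiom to $\nil$ or to an $a$-term. For a split variable $x$, put $\theta(x)=\nil$ in the first case, and put $\theta(x)=ax$ and $\sigma'(x)=\partial\sigma(x)$ in the second. Let $\sigma'$ agree with $\sigma$ elsewhere. By (\ref{eq:partial}), WIF1 derives $\sigma'(\theta(x))\approx\sigma(x)$ for every $x$.

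If (V) holds, the first claim is trivial. If it fails, then $A=\{a\}$ and the construction above applies to every closed BCCSP substitution. So the first claim follows from clause (1) of Def.~\ref{def:up}.

Now let $M$ and $M'$ be $a$-terms. If the step takes place under a prefix, apply the first claim to the derivative concerned. Otherwise $M=\sigma(v+z)$ and $M'=\sigma(w+z)$ for some $v\lq w$ in $E$. For each initial variable $x$ of $v+w+z$, the term $\sigma(x)$ is part of $M$ or $M'$, so it is $\nil$ or an $a$-term. Hence $\theta$ and $\sigma'$ are defined. The summands of $\theta(v+z)$ are the terms $a\theta(v')$ for derivatives $v'$ of $v$, and the terms $ax$ for initial variables $x$ of $v+z$ with $\sigma(x)\neq\nil$. As $M\neq\nil$, this is an $a$-term. With sums over these $v'$ and $x$, we derive by (\ref{eq:partial})
\[
\sigma'(\partial\theta(v+z))=\sum_{v'}\tau\sigma'(\theta(v'))+\sum_x\tau\,\partial\sigma(x)
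~\approx~\sum_{v'}\tau\sigma(v')+\sum_x\partial\sigma(x)=\partial M.
\]
The same holds for $w$ and $M'$, so clause (2) yields $\partial M\lq\partial M'$.
\end{proof}

\begin{proposition}\label{prop:cancel}
Let $at\sq au$. Assume that $t$ and $u$ are closed, or that {\rm(V)} holds and $E$ is a basis. Then $\mc{B}(E)\vdash\tau t\lq\tau u$.
\end{proposition}

\begin{proof}
By Lem.~\ref{lem:nf}, $(at)^\circ\sq_c(au)^\circ$. So there is an $E$-chain between these two $a$-terms, which is closed if $t$ and $u$ are. Each term $M$ in it satisfies $(at)^\circ\sq_c M\sq_c(au)^\circ$. Substituting $\nil$ for all variables and comparing traces shows that $a$ is an initial action of $M$, and the only one. Moreover $M$ has no initial variable, because it is closed or by Lem.~\ref{lem:var}. So $M$ is an $a$-term, and Lem.~\ref{lem:step} gives $\partial((at)^\circ)\lq\partial((au)^\circ)$. By Lem.~\ref{lem:nf} and T, the two sides are provably equal to $\tau t$ and $\tau u$.
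\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:up}]
Let $t\sq u$, under either assumption of Prop.~\ref{prop:cancel}. If $u$ is stable, then so is $t$, by rootedness (substitute $\nil$ for all variables). Then $t^\circ\sq_c u^\circ$, and Lems.~\ref{lem:nf} and~\ref{lem:step} give $t\approx t^\circ\lq u^\circ\approx u$. If $u$ is unstable, then Prop.~\ref{prop:cancel} and (\ref{eq:unstable}) give $\tau t\lq\tau u\approx u$. It remains to derive $t\lq\tau t$. In the preorder case this is W1. In the equivalence case $t$ is unstable by rootedness, so (\ref{eq:unstable}) applies. This proves both completeness claims.

If $\mc{B}(E)$ is sound, then $\sq$ is cancellative by Prop.~\ref{prop:cancel}. Conversely, let $\sq$ be cancellative. Clause (3) is sound. If (V) holds, clause (1) is sound by Thm.~\ref{thm:sound}. If (V) fails, then $\sigma(\theta(x))$ is stable for each closed $\sigma$ and each variable $x$ of the axiom. By Lem.~\ref{lem:nf} it is equivalent to a closed BCCSP term, so again clause (1) is sound. In either case, the $a$-terms $M=\theta(v+z)$ and $M'=\theta(w+z)$ of clause (2) satisfy $M\sq M'$. By (\ref{eq:partial}), $a\,\partial M\sq a\,\partial M'$. Cancellation gives $\tau\,\partial M\sq\tau\,\partial M'$, and by (\ref{eq:partial}) again $\partial M\sq\partial M'$.
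\end{proof}

\subsection{Generating an axiomatization for the concrete semantics}

In this subsection $\sq$ is any rooted weak semantics, and $F$ is a finite axiomatization that is sound for it.

Eliminating the $\tau$'s from the axioms of $F$ does not account for all their instances. A variable may stand for a term with arbitrarily many $\tau$-summands, and then $ax$ stands for an arbitrarily long sum. We show that these $\tau$-summands can be handled one at a time.

\begin{definition}\label{def:down}
For each variable $x$ of $F^+$, take fresh variables $x',x''$ and put $\tilde x=x+x'+x''$. A \emph{decoration} maps each variable $x$ of $F^+$ to $\tilde x$, $\tilde x+\tau x'$ or $\tilde x+\tau x''$. The finite BCCSP axiomatization $\mc{C}(F)$ consists of:
\begin{enumerate}
\item $\theta(v)^\circ\lq\theta(w)^\circ$, for each $v\lq w$ in $F^+$ and decoration $\theta$ such that $\theta(v)$ and $\theta(w)$ are stable.
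\item $a(\theta_1(t)^\circ+\theta_2(t)^\circ+y)\approx a(\theta_1(t)^\circ+y)+a(\theta_2(t)^\circ+y)$, for each subterm $t$ of an axiom in $F^+$, all decorations $\theta_1,\theta_2$ and all $a\in A$. Here $y$ is fresh.
\end{enumerate}
\end{definition}

\begin{thm}\label{thm:down}
$\mc{C}(F)$ is sound for $\sq_c$ and derives every BCCSP inequation that $F$ derives. Consequently, if a rooted weak semantics $\sq$ is finitely axiomatizable, then so is $\sq_c$. If moreover $\sq$ is finitely based, lies between possible futures and traces, and satisfies {\rm(V)}, then $\sq_c$ is finitely based.
\end{thm}

Let $\sigma$ be a BCCS substitution. A \emph{selection} from $\sigma$ maps each variable $x$ of $F^+$ either to $\sigma(x)^\circ$ or to $\sigma(x)^\circ+\tau s$ for some $s\in D(\sigma(x))$. The selections form a finite nonempty set, over which $\pi$ ranges below.

Any two selections have the form $\rho\circ\theta_1$ and $\rho\circ\theta_2$, for decorations $\theta_1,\theta_2$ and a common BCCSP substitution $\rho$. Namely, let $\rho(x)=\sigma(x)^\circ$, and let $\rho(x')$ and $\rho(x'')$ be the elements of $D(\sigma(x))$ chosen by the two selections, or $\nil$ if none is chosen. These are part of $\sigma(x)^\circ$, so $\rho(\tilde x)=\sigma(x)^\circ$.

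\begin{lemma}\label{lem:linear}
For each subterm $t$ of an axiom in $F^+$, $\mc{C}(F)\vdash\sigma(t)^\circ\approx\sum_\pi\pi(t)^\circ$.
\end{lemma}

\begin{proof}
By the preceding observation, clause (2) of Def.~\ref{def:down} has the instance
\[
a(\pi_1(t)^\circ+\pi_2(t)^\circ+g)\approx a(\pi_1(t)^\circ+g)+a(\pi_2(t)^\circ+g)
\]
for all selections $\pi_1,\pi_2$ and BCCSP terms $g$. Induction on the number of selections in the sum therefore gives
\begin{equation}\label{eq:distr}
\mc{C}(F)\vdash a\Bigl(\sum_\pi\pi(t)^\circ\Bigr)\approx\sum_\pi a\,\pi(t)^\circ.
\end{equation}
We prove the lemma by induction on $t$, together with the claim that, for all $a$,
\begin{equation}\label{eq:D}
\mc{C}(F)\vdash\sum_{s\in D(\sigma(t))}as~\approx~\sum_\pi\sum_{s\in D(\pi(t))}as.
\end{equation}
For a variable $x$ we have $\pi(x)^\circ=\sigma(x)^\circ$ and $D(\sigma(x))=\bigcup_\pi D(\pi(x))$. The cases of $\nil$ and $+$ are immediate. Let $t=\alpha t_1$. The two induction hypotheses and (\ref{eq:distr}) for $t_1$ give, for all $a$,
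\[
a\,\sigma(t_1)^\circ+\sum_{s\in D(\sigma(t_1))}as~\approx~\sum_\pi\Bigl(a\,\pi(t_1)^\circ+\sum_{s\in D(\pi(t_1))}as\Bigr).
\]
If $\alpha\in A$, this equation with $a=\alpha$ is the lemma for $t$, and (\ref{eq:D}) is trivial. If $\alpha=\tau$, this equation is (\ref{eq:D}) for $t$, and the lemma for $t$ coincides with the lemma for $t_1$.
\end{proof}

\begin{lemma}\label{lem:instance}
If $v\lq w$ is in $F^+$ and $\sigma(v)$, $\sigma(w)$ are stable, then $\mc{C}(F)\vdash\sigma(v)^\circ\lq\sigma(w)^\circ$.
\end{lemma}

\begin{proof}
The terms $v,w$ are stable, and $D(\sigma(x))=\emptyset$ for their initial variables $x$. So for each selection $\pi=\rho\circ\theta$, the terms $\pi(v),\pi(w)$ are stable, and hence so are $\theta(v),\theta(w)$. Thus $\pi(v)^\circ\lq\pi(w)^\circ$ is an instance of clause (1) of Def.~\ref{def:down}. Sum over $\pi$ and apply Lem.~\ref{lem:linear}.
\end{proof}

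\begin{proof}[Proof of Thm.~\ref{thm:down}]
Clause (1) is sound by Lem.~\ref{lem:nf}. Under any closed substitution, $\theta_1(x)$ and $\theta_2(x)$ have the same weak traces, and hence so do $\theta_1(t)^\circ$ and $\theta_2(t)^\circ$. If $p$ and $q$ have the same traces, then $a(p+q+r)$ and $a(p+r)+a(q+r)$ have the same futures. So clause (2) is sound.

Write $t\unlhd u$ if $\mc{C}(F)\vdash(a(t+g))^\circ\lq(a(u+g))^\circ$ for all $a\in A$ and BCCS terms $g$. By Lem.~\ref{lem:instance} and the definition of $F^+$, we have $\sigma(v)\unlhd\sigma(w)$ for all $v\lq w$ in $F$ and all $\sigma$. The relation $\unlhd$ is closed under contexts. This is clear for $+$, and for prefixes it follows from the identities
\[
(a(\tau t+g))^\circ=(at)^\circ+(a(t+g))^\circ,\qquad
(a(bt+g))^\circ=a((bt)^\circ+g^\circ)+\sum_{s\in D(g)}as.
\]

Consider an $F$-chain between BCCSP terms. Its last term is stable, so by soundness and rootedness all its terms are. Hence each step leads either from $g+\sigma(v)$ to $g+\sigma(w)$ with $\sigma(v),\sigma(w)$ stable, or from $g+at$ to $g+au$ with $t\unlhd u$. In both cases $\mc{C}(F)$ derives the image of the step under $(\cdot)^\circ$. This operation fixes the two ends of the chain, which proves the first statement. The consequences are immediate, using Thm.~\ref{thm:sound} for the last one.
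\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
In the rooted, cancellative case, combine Thms.~\ref{thm:up} and~\ref{thm:down}. In the transparent case, the sound axiom $\tau x\approx x$ equates each term with the BCCSP term obtained by deleting its $\tau$'s. Adding this axiom takes an axiomatization of $\sq_c$ to one of $\sq$. Deleting all $\tau$'s, in axioms and in derivations, leads back. Both operations preserve soundness and either form of completeness.
\end{proof}

\begin{rem}
Let $\sq$ lie between impossible futures and traces, let $E$ be safe and ground-complete for $\sq_c$, and suppose that the axiomatization $\mc{A}(E)$ of \cite{CFG15} is sound. Then the hypotheses of Thm.~\ref{thm:main} hold. If $\sq$ is not rooted, $\mc{A}(E)$ by definition contains $\tau x\lq x$, so by W1 or symmetry $\sq$ is transparent. And if $ap\sq aq$, then $E\vdash(ap)^\circ\lq(aq)^\circ$. By \cite[Sect.~3.2]{CFG15}, $\mc{A}(E)$ derives this inequation with its initial actions renamed into $\tau$, so $\tau p\sq\tau q$.
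\end{rem}

\section{Finite Bases for the Coarsest Weak Semantics}\label{sec:max}

A weak precongruence is often defined as a congruence closure. It may then identify $\tau p$ with $p$ for some stable $p$ but not for all, so that Thm.~\ref{thm:main} does not apply.

\begin{definition}
A weak semantics is \emph{maximal} if, for each $a\in A$, $p\sq q$ holds whenever $a(p+r)\sq a(q+r)$ for all $r$.
\end{definition}

By Lem.~\ref{lem:nf}, a maximal semantics contains every weak semantics with the same restriction to BCCSP. For open terms, maximality says that $a(t+z)\sq a(u+z)$ with $z$ fresh implies $t\sq u$.

\begin{thm}\label{thm:max}
Let $\sq$ be maximal and satisfy {\rm(V)}, and let $E$ be a finite basis for $\sq_c$. Then $\sq$ is finitely based in each of the following cases.
\begin{enumerate}
\item $\sq$ lies between impossible futures and traces.
\item $\sq$ is an equivalence between possible futures and traces, and $A$ is infinite or $E$ is safe.
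\end{enumerate}
\end{thm}

By Thm.~\ref{thm:sound}, $\sq$ and $\sq_c$ agree on open BCCSP terms; we use this throughout. Also,
\begin{equation}\label{eq:absorb}
t\sq u\quad\text{implies}\quad t+u\equiv u.
\end{equation}
Indeed $t+u\sq u+u=u$, and the converse holds by symmetry or because $u\pre{WPF}t+u$.

Both proofs follow a marker variable $y$, which does not occur in $E^+$, through a concrete derivation. Call an $a$-term \emph{shallow} if it has the form
\begin{equation}\label{eq:shallow}
M=\sum_{i\in I}am_i+\sum_{k\in K}a(n_k+y),\qquad\text{where $y$ occurs in no $m_i$ or $n_k$}.
\end{equation}
By Lem.~\ref{lem:var} and the argument in Prop.~\ref{prop:cancel}, an $E$-chain between shallow $a$-terms consists of shallow $a$-terms. A step in it either takes place under at least two prefixes, or is a \emph{top step}
\[
\text{from}\quad M=g+\sigma(v)\quad\text{to}\quad M'=g+\sigma(w),\qquad\text{with $v\lq w$ in $E^+$}.
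\]
By Lem.~\ref{lem:var}, each initial variable of $v$ is initial in $w$. Call a variable \emph{mixed} if it occurs in $v+w$ both initially and under a prefix. Let $\bar v,\bar w$ result from $v,w$ by substituting $\nil$ for all initial variables of $v+w$. If $\sigma$ maps all mixed variables to $\nil$, then $\sigma(v)$ is the sum of $\sigma(\bar v)$ and the $\sigma(x)$ with $x$ initial in $v$, and likewise for $w$.

\subsection{Between impossible futures and traces}

Assume case (1). Let $R$ consist of the equations $\tau W\approx W$ such that $W$ is the sum of the derivatives of $\bar w$ for some $v\lq w$ in $E^+$, and
\[
E\vdash aW+a(W+z)\approx a(W+z)\qquad\text{for some $a$ and a fresh $z$}.
\]
The set $R$ is finite. It is sound by N and maximality.

\begin{lemma}\label{lem:root}
If $u$ is a BCCSP term with $\tau u\equiv u$, then $E+R+\text{\rm WIF1-2}\vdash\tau u\approx u$.
\end{lemma}

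\begin{proof}
We may assume that $y$ does not occur in $u$. By N, $au+a(u+y)\equiv a(\tau u+y)\equiv a(u+y)$. So there is an $E$-chain from $au+a(u+y)$ to $a(u+y)$. It contains a step from some $M$ with a $y$-free derivative to some $M'$ without one. This must be a top step, for which we use the notation above.

The terms $g$ and $\sigma(x)$, for $x$ initial in $v+w$, are part of $M'$ and so have no $y$-free derivative. If $x$ is mixed, then $\sigma(x)$ is $y$-free by shallowness, and hence $\sigma(x)=\nil$. It follows that $\bar v$ has a summand $av'$ with $\sigma(v')$ $y$-free. Since $\bar v\sq\bar w$, the term $\bar w$ is not $\nil$. It is an $a$-term, and $\sigma(\bar w)$ is part of $M'$. Let $W$ be the sum of its derivatives.

We first show that $\tau W\approx W$ is in $R$. Let $Y$ be the set of variables $x$ of $\bar v+\bar w$ such that $y$ occurs in $\sigma(x)$. No variable from $Y$ occurs in $v'$. Each derivative of $\bar w$ has a summand from $Y$, and by shallowness contains variables from $Y$ only as summands. Substitute $x+W+z$ for each $x\in Y$, with $z$ fresh. This turns $\bar v\sq\bar w$ into $h\sq a(W+z)$, where $h$ has the summand $av'$. Taking $z=\nil$ shows that, under every closed substitution, the weak traces of $v'$ are weak traces of $W$. Therefore
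\[
h+a(W+z)~\eqv{WIF}~h+a(W+z)+aW.
\]
By (\ref{eq:absorb}), $a(W+z)\equiv a(W+z)+aW$, and the basis $E$ derives this equation.

Now write $M'=\sum_ka(n_k+y)$ and put $u'=u+\sum_kn_k$. An instance $W'$ of $W$, namely $\sigma(W)$ with $\nil$ for $y$, is part of $u'$. So $R$ and (\ref{eq:unstable}) give
\[
u'\approx u'+\tau W'\approx\tau(u'+\tau W')\approx\tau u'.
\]
It remains to show that $u'\equiv u$, for then $E\vdash u'\approx u$. We have $M'\sq a(u+y)$. Taking $y=\nil$ shows that, under every closed substitution, the weak traces of each $n_k$ are weak traces of $u$. Taking $y=u+z$ with $z$ fresh then gives
\[
a(u'+z)~\eqv{WPF}~\sum_ka(n_k+u+z)~\sq~a(u+z).
\]
By maximality $u'\sq u$, and by (\ref{eq:absorb}) $u'=u'+u\equiv u$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:max}(1)]
First, $\sq$ is cancellative. If $ap\sq aq$, then for all $r$,
\begin{align*}
a(\tau p+r)\equiv ap+a(p+r)&\sq ap+aq+a(p+r)\\
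&\eqv{WIF}ap+aq+a(q+r)\sq aq+a(q+r)\equiv a(\tau q+r),
\end{align*}
so $\tau p\sq\tau q$. Let $p\sq'q$ if $p\sq q$ and $q$ is unstable whenever $p$ is; in the equivalence case require the converse implication too. Then $\sq'$ is rooted and cancellative, lies between impossible futures and traces, and restricts to $\sq_c$. By Thm.~\ref{thm:up} it has the finite basis $\mc{B}(E)$. We claim that $\mc{B}(E)+R$ is a basis for $\sq$.

Let $t\sq u$. By Lem.~\ref{lem:nf} we may assume that each of these terms is unstable or in BCCSP. If both are in BCCSP, use $E$. Otherwise we derive $t\lq\tau t\lq\tau u\lq u$. The middle step is available because $\tau t\sq'\tau u$. If $u$ is unstable, the last step is (\ref{eq:unstable}). If not, then $t$ is unstable, so $u\equiv t+u\equiv\tau(t+u)\equiv\tau u$ and Lem.~\ref{lem:root} applies. The first step is W1 in the preorder case, and is symmetric to the last step in the equivalence case.
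\end{proof}

\subsection{Between possible futures and traces}

Assume case (2). For $M$ as in (\ref{eq:shallow}), put $\mu M=\sum_i\tau m_i+\sum_kn_k$, and put $\mu\nil=\nil$. This operation distributes over $+$.

\begin{lemma}\label{lem:mu}
If $M\equiv M'$ for shallow $a$-terms $M$ and $M'$, then $\mu M\equiv\mu M'$.
\end{lemma}

\begin{proof}
Let $S=\sum_im_i+\sum_kn_k$, and let $m'_j$ and $S'$ be the corresponding terms for $M'$. Taking $y=\nil$ shows that $S$ and $S'$ have the same weak traces under every closed substitution. Let $\kappa$ substitute $S+z$ for $y$, with $z$ fresh. By N and $M\equiv M+M'$,
\[
a(\mu M+z)\equiv\kappa(M)+a(S+z)\equiv\kappa(M+M')+a(S+z)\eqv{WPF}\sum_iam_i+\sum_jam'_j+a(S+S'+z).
\]
The last term is symmetric in $M$ and $M'$. So $a(\mu M+z)\equiv a(\mu M'+z)$, and maximality applies.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:max}(2)]
Extend $E$ with T, N and all equations $\mu\theta(\bar v)\approx\mu\theta(\bar w)$, where $v\lq w$ is in $E^+$, $\theta$ maps each variable $x$ to $x$ or $x+y$, and $\theta(\bar v),\theta(\bar w)$ are shallow $a$-terms for some $a$. The result is finite, and it is sound by Lem.~\ref{lem:mu}.

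Let $t\equiv u$, where we may assume that $y$ occurs in neither term. Pick $a\in A$, not occurring in $t+u$ if $A$ is infinite. There is an $E$-chain from $(a(t+y))^\circ$ to $(a(u+y))^\circ$. By Lem.~\ref{lem:nf}, $\mu$ maps its two ends to terms provably equal to $t$ and $u$. So it suffices to derive the image under $\mu$ of each step. For a step under two prefixes, $E$ does so.

Consider a top step. We claim that $\sigma$ maps all mixed variables to $\nil$. If $E$ is safe, there are none. If $A$ is infinite, then by trace equality $a$ does not occur under a prefix anywhere in the chain, so no mixed variable is mapped to an $a$-term. Furthermore, by symmetry $v$ and $w$ have the same initial variables. Hence $M=g'+\sigma(\bar v)$ and $M'=g'+\sigma(\bar w)$ for some $g'$. Since $\bar v\equiv\bar w$, these two terms are both $\nil$, and we are done, or both $a$-terms.

By shallowness, for each variable $x$ of $\bar v+\bar w$ there is a $y$-free term $\sigma'(x)$ such that $\sigma(x)$ is $\sigma'(x)$ or $\sigma'(x)+y$. Put $\theta(x)=x$ or $\theta(x)=x+y$ accordingly. Then $\theta(\bar v)$ and $\theta(\bar w)$ are shallow, and $\mu\sigma(\bar v)\approx\mu\sigma(\bar w)$ is the instance under $\sigma'$ of the axiom $\mu\theta(\bar v)\approx\mu\theta(\bar w)$. Adding $\mu g'$ gives $\mu M\approx\mu M'$.
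\end{proof}

\section{Application to Decorated Trace Semantics}\label{sec:apps}

\subsection{Impossible futures, failures and traces}

The preorders $\pre{WIF}$ and $\pre{WCT}$, the weak failures preorder of \cite{CFG15}, and their kernels are rooted and satisfy (V) for every alphabet. They are cancellative, because the observations of $ap$ after $a$ are exactly the observations of $\tau p$. Weak trace semantics is transparent. So both parts of Thm.~\ref{thm:main} apply, for every alphabet, to all eight weak relations studied in \cite{CFG15}. In particular, each of the three negative results obtained there for weak impossible futures semantics follows from its concrete counterpart, and vice versa.

\subsection{Completed trace semantics}

Let $p\pre{C}q$ if $\WCT(p+r)\subseteq\WCT(q+r)$ for all $r$. We have $\WCT(p+r)=\WCT(p)\cup\WCT(r)$ for $p,r\neq\nil$. It follows that
\[
p\pre{C}q\quad\text{iff}\quad\WCT(p)\subseteq\WCT(q)\text{, and }q=\nil\text{ implies }p=\nil.
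\]
This is a precongruence, so it is the congruence closure of weak completed trace inclusion. It is maximal, and hence falls under Thm.~\ref{thm:max}(1). Since $\tau a\nil\pre{C}a\nil$, the method of \cite{CFG15} would produce the axiom $\tau x\lq x$, which fails for $x=\nil$. The correct additional axiom is easy to identify.

\begin{proposition}
Adding $\tau(ax+y)\approx ax+y$, for $a\in A$, to a basis for $\pre{WCT}$ (resp.\ $\eqv{WCT}$), such as the finite one in \cite[Sect.~4.2]{CFG15}, yields a basis for $\pre{C}$ (resp.\ $\eqv{C}$).
\end{proposition}

\begin{proof}
Soundness follows from the characterization above. Let $t\pre{C}u$. If $u$ is a sum of variables, then substituting $\nil$ shows that $t$ is one too. As $\pre{C}$ and $\pre{WCT}$ agree on closed BCCSP terms, Thm.~\ref{thm:sound} then gives $t\pre{WCT}u$. Otherwise, the new axiom or (\ref{eq:unstable}) gives $\tau u\approx u$, and $t\pre{WCT}\tau u$. For $t\eqv{C}u$, either both terms are sums of variables and the first argument applies, or we derive $t\approx\tau t\approx\tau u\approx u$, using $\tau t\eqv{WCT}\tau u$.
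\end{proof}

\subsection{Possible futures and readiness semantics}

The preorder $\pre{WPF}$ and its kernel are rooted. They restrict to the possible futures preorder and equivalence, which are not finitely axiomatizable over BCCSP \cite{AFGI04}. So Thm.~\ref{thm:down} yields the following. (For the equivalence, compare \cite[Sect.~5.4]{CFG15}.)

\begin{cor}
Neither $\pre{WPF}$ nor $\eqv{WPF}$ is finitely axiomatizable.
\end{cor}

Let $\mc{R}(p)=\{(\xi,L\cap A)\mid(\xi,L)\in\Fut(p)\}$, and let $p\eqv{WR}q$ if $\mc{R}(p)=\mc{R}(q)$. This is the version of weak readiness in which ready sets are observed in unstable states too. It is a rooted congruence between possible futures and traces, and restricts to readiness equivalence. It violates WIF2, as $(\varepsilon,\{a\})$ distinguishes $\tau\nil+\tau a\nil$ from $\tau\nil+a\nil$.

\begin{cor}
$\eqv{WR}$ is finitely based if $|A|=\infty$, and is not finitely based if $1<|A|<\infty$.
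\end{cor}

\begin{proof}
Both statements hold for readiness equivalence over BCCSP \cite{Gro90,CFLN08}. The second carries over by Thm.~\ref{thm:down}. The first carries over by Thm.~\ref{thm:max}(2), because $\eqv{WR}$ is maximal if $A$ is infinite. Namely, if $c$ does not occur in $p$, then $\mc{R}(p)$ consists of the $(\xi,B)$ such that $(a\xi,B)\in\mc{R}(a(p+c\nil))$ and $c$ occurs in neither $\xi$ nor $B$.
\end{proof}

\section{Necessity of the Hypotheses}\label{sec:sharp}

\subsection{The conditions on initial hidden actions and the lower bound}

For $|A|>1$, trace equivalence is finitely based over BCCSP \cite{Gro90}. So the next result shows that three of the hypotheses of Thm.~\ref{thm:main} are needed, in both of its parts.

\begin{proposition}
Let $|A|>1$. Choose any two of the properties ``rooted'', ``cancellative'' and ``contains $\eqv{WIF}$''. There is an equivalence between possible futures and traces with these two properties that restricts to trace equivalence and is not finitely axiomatizable.
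\end{proposition}

\begin{proof}
Fix $a\neq b$. For each set $P$ of positive integers we define three equivalences. Each of them requires $\WT(p)=\WT(q)$, and in addition, respectively:
\begin{enumerate}
\item[(i)] $p$ and $q$ agree on stability, or have a weak trace $ab^na$ with $n\in P$;
\item[(ii)] $p$ and $q$ agree on stability and, for each $n\in P$, on having a future $(\varepsilon,L)$ where $L$ contains no sequence of length $n$;
\item[(iii)] $p$ and $q$ agree on stability and, for each $n\in P$, on having a future $(\varepsilon,L)$ where $L$ contains a sequence of length $n$.
\end{enumerate}
Instability, and each property of futures in (ii) and (iii), holds for $p+r$ iff it holds for $p$ or for $r$. It fails for $cp$, and for $\tau p$ it is determined by $\WT(p)$ and its value for $p$. Also, $p+r$ inherits the weak traces of $p$. So all three relations are congruences. They contain $\eqv{WPF}$ and restrict to trace equivalence.

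Relations (i) and (ii) contain $\eqv{WIF}$, and (ii) and (iii) are rooted. Relations (i) and (iii) identify $\tau p$ and $\tau q$ whenever $\WT(p)=\WT(q)$, so they are cancellative.

Each relation determines $P$. Relation (i) identifies $\tau ab^na\nil$ and $ab^na\nil$ iff $n\in P$. Relations (ii) and (iii) identify $\tau a^{n-1}\nil+a^n\nil$ and $\tau a^n\nil$ iff $n\notin P$. So each of the three families is uncountable, whereas there are only countably many finite axiomatizations.
\end{proof}

\subsection{The upper bound}

The completeness theorem of \cite{CFG15} does not assume inclusion in trace semantics. Without this assumption, however, no transformation can preserve finiteness, completeness and soundness together.

\begin{proposition}
Let $|A|=\infty$. There is a rooted, cancellative congruence $\equiv$ containing $\eqv{WIF}$ that is not finitely axiomatizable, although its restriction to BCCSP has a finite, safe, sound, ground-complete axiomatization.
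\end{proposition}

\begin{proof}
For stable $p$, let $O(p)=\top$ if $p$ has a weak trace of length 3. Otherwise let $O(p)$ be the triple
\begin{align*}
O_1(p)&=A\cap\WCT(p),\\
O_2(p)&=\{c\in A\mid ac\in\WT(p)\text{ for some }a\in A\},\\
O_3(p)&=\{B\subseteq A\mid B\cap L=\emptyset\text{ for some }(a,L)\in\Fut(p)\text{ with }a\in A\}.
\end{align*}
Call a term \emph{large} if it has a weak trace of length 2. For stable terms, let $p\equiv q$ if $O(p)=O(q)$. For unstable terms, let $p\equiv q$ if both are large or $p\eqv{WIF}q$. No stable term is related to an unstable one.

This equivalence is rooted, contains $\eqv{WIF}$, and preserves largeness. On terms that are not large it coincides with $\eqv{WIF}$. Let $p\equiv q$ be large. Then $O(ap)=O(aq)=\top$, and $\tau p,\tau q$ are large and unstable. The sums $p+r,q+r$ are either both large and unstable, or both stable; for stable sums, $O$ is computed by componentwise union, with $\top$ absorbing. So $\equiv$ is a congruence. If $ap\equiv aq$, then $p$ and $q$ are both large, or $O_2$ and $O_3$ show that $\tau p\eqv{WIF}\tau q$. So $\equiv$ is cancellative.

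\medskip\noindent\emph{The concrete version.}
Take the finite, safe, ground-complete axiomatization of failures equivalence from \cite{Gla01}, and add
\[
a(x+cy)\approx b(x+cy),\qquad a(x+b(y+cz))+z'\approx a(x+b(y+cz)).
\]
All these axioms are sound over BCCSP. Let $p\equiv q$ be closed BCCSP terms. If $O(p)=\top$, the second axiom gives $p\approx p+q\approx q$. Otherwise pick an action $a$, from $O_1(p)$ if this set is nonempty. By the first axiom, rename into $a$ the initial action of each summand of depth 2 of $p$ and $q$. In both resulting terms, the initial actions are those in $O_1(p)$, together with $a$ if $O_2(p)\neq\emptyset$. Those other than $a$ lead to $\nil$. The sets refused after $a$ form $O_3(p)$, and the traces of length 2 are the $ac$ with $c\in O_2(p)$. So the resulting terms are failures equivalent, and hence provably equal.

\medskip\noindent\emph{The weak version.}
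Let $F$ be finite and sound for $\equiv$, and let $n$ exceed the size of its axioms. Take $r=c_1\nil+\cdots+c_n\nil$ with distinct $c_i$, and take $a\neq b$. Then $ar\equiv br$. Every closed term equivalent to $ar$ is stable, has no weak trace of length 3 and no weak completed trace of length 1, and each of its derivatives has all weak traces $c_i$.

Suppose that $F\vdash ar\lq br$. Some step of a closed chain leads from a term $p$ without initial action $b$ to a term $q$ with one. It is not under a prefix, so $p=g+\sigma(v)$ and $q=g+\sigma(w)$ with $v\lq w$ in $F$. The terms $v,w$ are stable and have no weak trace of length 3. There are two cases.
\begin{itemize}
\item $\sigma(x)$ has initial action $b$ for an initial variable $x$ of $w$. Then $\sigma(x)$ is large, so $x$ does not occur under a prefix in $v+w$. Let $\rho$ map $x$ to $d\nil$, with $d$ not in $v+w$, and all other variables to $\nil$. Then $d\in O_1(\rho(w))=O_1(\rho(v))$. So $x$ is initial in $v$, and $p$ has initial action $b$, a contradiction.
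\item $w$ has a summand $bw'$. By the choice of $n$, some $c_i$ is a weak trace of $\sigma(x)$, for a variable $x$ that has an occurrence in $w'$ under no visible prefix. The term $\sigma(x)$ is not large, so $c_i\in\WCT(\sigma(x))$. Hence $x$ is not initial in $v+w$. Let $\sigma'$ agree with $\sigma$, except that $\sigma'(x)=\sigma(x)+\tau\nil$. Then $\sigma'(v),\sigma'(w)$ are stable and have the same weak traces as $\sigma(v),\sigma(w)$. Now $b$ is in $O_1(\sigma'(w))$ but not in $O_1(\sigma'(v))$, which contradicts the soundness of $F$.\qedhere
\end{itemize}
\end{proof}

\section{Conclusion}\label{sec:con}

For rooted, cancellative semantics between impossible futures and traces, the hidden action has no effect on finite axiomatizability. Under (V) it has no effect on the existence of a finite basis either. Table~\ref{tab:summary} summarizes the transfer results.

\begin{table}[htb]
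\begin{center}
\begin{tabular}{|l|l|c|c|}
\hline
range & conditions & ground-complete & basis, under (V)\\
\hline
impossible futures to traces & rooted, cancellative & $c\Leftrightarrow w$ & $c\Leftrightarrow w$\\
possible futures to traces & rooted & $c\Leftarrow w$ & $c\Leftarrow w$\\
all weak semantics & rooted & $c\Leftarrow w$ & \\
as in Thm.~\ref{thm:max} & maximal & & $c\Rightarrow w$\\
\hline
\end{tabular}
\caption{Transfer of finite axiomatizations between concrete ($c$) and weak ($w$) semantics}\label{tab:summary}
\end{center}
\end{table}

One case of Thm.~\ref{thm:main} remains open: we do not know whether part (2) holds for rooted, cancellative semantics over a singleton alphabet that do not preserve completed traces. None of the semantics in Sect.~\ref{sec:apps} is of this kind. For maximal semantics we have proved only the transfer of finite bases from concrete to weak. Semantics that violate the law N, such as weak bisimilarity, are outside the scope of the method.

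\end{document}
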